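\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}

\title{Short proofs of the regularity of the last passage time constant\\
on complete directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(\nu)$ be the growth rate of the heaviest path in the complete directed
acyclic graph whose edge weights are i.i.d.\ with a law $\nu$ bounded from above.
Terlat proved that $C$ is strictly increasing, continuous, analytic in the masses
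of the atoms, and rational in these masses for two positive atoms. We give short
self-contained proofs of all four results. Analyticity comes from one recursive
inequality and Montel's theorem, with no series formula for $C$ and no tail
estimate for a coupling time. The other three results are proved directly on the
graph. Strict monotonicity is obtained without assuming an atom at the essential
supremum.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\nu$ be a probability distribution on $[-\infty,\infty)$. Join every pair of
integers $i<j$ by a directed edge, and give the edges i.i.d.\ weights $X_{i,j}$ of
law $\nu$. A \emph{path} is a finite increasing sequence of integers, and its
weight is the sum of the weights of its edges. For $a\le b$, write $W_{a,b}$ for
the largest weight of a path from $a$ to $b$, with $W_{a,a}=0$, and put
$W_n=W_{0,n}$. We assume throughout that the essential supremum $M_\nu$ of $\nu$ is
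a real number. Among laws bounded from above, this only excludes the trivial law
$\delta_{-\infty}$. The \emph{time constant} is the deterministic almost sure limit
\[
C(\nu)=\lim_{n\to\infty}\frac{W_n}{n},
\]
whose existence is recovered in Section~\ref{sec:tools}.

For $\nu=(1-p)\delta_{-\infty}+p\delta_1$, this is the growth rate of the longest
path in a Barak--Erd\H{o}s graph. Foss and Konstantopoulos \cite{FK} identified it
with the speed of the infinite-bin model, and Mallein and Ramassamy \cite{MR} showed
that it is analytic in $p\in(0,1]$. Foss, Konstantopoulos and Pyatkin \cite{FKP}
studied how $C$ depends on the positions of two atoms. For general laws, the role of
the infinite-bin model is played by the max growth system of Foss, Konstantopoulos,
Mallein and Ramassamy \cite{FKMR}. The subject is surveyed in \cite{survey}.

The regularity of $\nu\mapsto C(\nu)$ was established by Terlat \cite{T}. Our
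purpose is to give simpler proofs of the main theorems of that paper, which we now
state. The first one concerns the stochastic order, for which $C$ is non-decreasing
by coupling.

\begin{theorem}\label{thm:mono}
If $\nu_1\neq\nu_2$, $\nu_1$ is stochastically dominated by $\nu_2$, and
$M_{\nu_2}>0$, then $C(\nu_1)<C(\nu_2)$.
\end{theorem}

\begin{remark}
This is stronger than \cite[Theorem~1.1]{T}, where the two laws must have the same
essential supremum and an atom at that point. The condition $M_{\nu_2}>0$ is
necessary, since $C(\nu)=0$ when $M_\nu\le0$.
\end{remark}

The next statement is \cite[Theorem~1.3]{T}, written in terms of sequences.

\begin{theorem}\label{thm:cont}
If $\nu_k\to\nu$ weakly on $[-\infty,\infty)$ and $M_{\nu_k}\to M_\nu$, then
$C(\nu_k)\to C(\nu)$.
\end{theorem}

We prove the two analyticity theorems of \cite{T} together.

\begin{theorem}\label{thm:ana}
Let $M>0$ and let $\mu_1,\dots,\mu_N$ be probability distributions on
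$[-\infty,M)$. Set
\[
\nu_q=\sum_{i=1}^Nq_i\mu_i+\Big(1-\sum_{i=1}^Nq_i\Big)\delta_M,
\qquad
q\in S:=\Big\{q\in[0,1]^N:\ \sum_{i=1}^N q_i<1\Big\}.
\]
Then $q\mapsto C(\nu_q)$ extends to a holomorphic function on an open subset of
$\CC^N$ containing $S$.
\end{theorem}

\begin{remark}
For $N=1$, this says that $p\mapsto C((1-p)\mu+p\delta_M)$ is analytic on $(0,1]$,
which is \cite[Theorem~1.6]{T}. When the $\mu_i$ are Dirac masses, it says that for
a fixed finite set of atoms $C$ is jointly analytic in their masses, as long as the
largest atom has positive mass. This is \cite[Theorem~1.7]{T}. (If the largest atom
is non-positive, the function vanishes identically.)
\end{remark}

The last result is \cite[Theorem~1.9]{T}.

\begin{theorem}\label{thm:rat}
If $0<m\le M$, then $C((1-p)\delta_m+p\delta_M)$ is a rational function of
$p\in[0,1]$.
\end{theorem}

The earlier proofs of analyticity \cite{MR,T,survey} first expand $C$ as a series
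indexed by words. In \cite{MR,T}, this series comes from a two-sided stationary
particle system, and it converges at complex parameters because a backward coupling
time has exponential moments. In \cite{T}, these moments are taken from a theorem of
Zubkov \cite{Z} on branching processes with immigration. We need none of these
steps. We show that, for complex $q$, changing the initial configuration changes the
``expected'' displacement in $n$ steps by at most some $\omega_n$ satisfying
\[
\omega_n\le\sum_{k=1}^nf_k\,(M+\omega_{n-k}).
\]
The $f_k$ are explicit, and on $S$ their sum telescopes to a number smaller than
$1$. So $\omega_n$ is bounded near $S$, the displacement is $O(n)$, and Montel's
theorem concludes.

The other three proofs use neither analyticity nor a particle system. Continuity,
which \cite{T} deduces from analyticity and a uniform bound on derivatives, follows
from approximating $C$ by an expectation over finitely many edges. Strict
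monotonicity follows from one finite pattern of weights. Rationality is proved in
\cite{T} for integer $M/m$ and then extended through the classification of critical
points of \cite{FKP}. We show that a finite Markov chain handles every $m$ directly.

Several ingredients are borrowed, although we prove all of them. Skeleton points
come from \cite{FK,DFK}, and Lemma~\ref{lem:cut} appears in \cite{FKP} for two
atoms. The expression of $C$ as the mean of a stationary increment is in
\cite{FKMR}. Lemma~\ref{lem:tri} is a form of the observation on triangular words in
\cite{FKMR,T}. The use of complex probabilities to continue a growth rate
analytically is familiar from Peres's work on Lyapunov exponents \cite{P}, and
restarting a coupling at its first failure is a classical device (see for instance
\cite{BFG}). Planting a finite pattern between skeleton points is used in \cite{FKP}
to prove non-differentiability. Our pattern is a graph analogue of the particle
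configuration used for strict monotonicity in \cite{T}.

\subsection*{Organization of the paper}

Section~\ref{sec:tools} presents skeleton points and the max growth system.
Theorems~\ref{thm:ana}, \ref{thm:cont} and \ref{thm:mono} are proved in this order
in Section~\ref{sec:reg}, and Theorem~\ref{thm:rat} in Section~\ref{sec:two}.

\section{A formula for \texorpdfstring{$C(\nu)$}{C} and the max growth system}
\label{sec:tools}

Write $M=M_\nu$. If $M\le0$, then $W_n\le0$. Moreover, the probability that no path
$(0,j,n)$ has both weights above $M-1$ decays geometrically in $n$. By the
Borel--Cantelli lemma, $W_n\ge2(M-1)$ eventually, so $C(\nu)=0$. In the rest of this
section we assume $M>0$, and we set
\[
F_{a,b}=\max_{a\le j\le b}W_{a,j},\qquad F_n=F_{0,n}.
\]
Note that $F_{a,a}=0$ and $0\le F_{a,b}-F_{a,b-1}\le M$ for $a<b$.

\subsection{Skeleton points and the mean increment}

Call an edge \emph{heavy} if its weight is at least $2M/3$, and a path heavy if all
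its edges are. Let $\eta>0$ be the probability that an edge is heavy. For $s\in\Z$,
let $L_s$ be the event that there is a heavy path from every $i<s$ to $s$, and $R_s$
the event that there is one from $s$ to every $j>s$. We call $s$ a \emph{skeleton
point} if both occur.

The event $R_s$ says that each $j>s$ receives a heavy edge from $\{s,\dots,j-1\}$.
By this and symmetry,
\[
\Proba(L_s)=\Proba(R_s)=\prod_{j\ge1}\big(1-(1-\eta)^j\big)>0 .
\]
The two events are independent, and every non-zero translation of $\Z$ acts
ergodically on the weights. Hence skeleton points almost surely have a positive
density in both directions. The probability $\varepsilon_n(\eta)$ that
$\{0,\dots,n-1\}$ contains no skeleton point therefore tends to $0$. By coupling, it
is non-increasing in $\eta$.

\begin{lemma}\label{lem:cut}
If $s$ is a skeleton point and $a\le s\le b$, then $W_{a,b}=W_{a,s}+W_{s,b}$ and
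$F_{a,b}=W_{a,s}+F_{s,b}$, and all these terms are non-negative.
\end{lemma}

\begin{proof}
An edge $(i,j)$ with $i<s<j$ has weight at most $M$. It can be replaced by a heavy
path from $i$ to $j$ through $s$, which has weight at least $4M/3$. A path ending
before $s$ can be prolonged to $s$ by a heavy path. So both maxima can be restricted
to paths through $s$. Heavy paths also give the non-negativity.
\end{proof}

\begin{proposition}\label{prop:formula}
There is a constant $C(\nu)\in[0,M]$ such that $W_n/n\to C(\nu)$ almost surely, and
\begin{equation}\label{eq:approx}
\big|C(\nu)-\E[F_n-F_{n-1}]\big|\le M\varepsilon_n(\eta)\qquad(n\ge1).
\end{equation}
In particular, $\E[F_n]/n\to C(\nu)$.
\end{proposition}

\begin{proof}
Let $s(n)$ be the largest skeleton point smaller than $n$. The sequence
$I_n=F_{s(n),n}-F_{s(n),n-1}$ is stationary and ergodic, with values in $[0,M]$. Put
$C(\nu)=\E[I_0]$. By Lemma~\ref{lem:cut}, $F_n-F_{n-1}=I_n$ whenever $s(n)\ge0$.
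This gives \eqref{eq:approx} and, by the ergodic theorem, $F_n/n\to C(\nu)$ almost
surely. The same lemma gives $F_{s(n)}=W_{s(n)}\le W_n\le F_n$ when $s(n)\ge0$.
Finally, $s(n)/n\to1$ because skeleton points have a positive density.
\end{proof}

\subsection{The max growth system}\label{subsec:mgs}

This subsection is needed only for Theorem~\ref{thm:ana}. Suppose that
$\nu=\sigma+p\delta_M$, where $p>0$ and $\sigma$ is carried by $[-\infty,M)$.

A \emph{configuration} is a non-increasing sequence $h=(h_1,h_2,\dots)$ in
$[-\infty,\infty)$, eventually equal to $-\infty$, whose \emph{front} $h_1$ is
finite. A \emph{letter} is a finite sequence $x=(x_1,\dots,x_\ell)$ with $x_\ell=M$
and $x_i\in[-\infty,M)$ for $i<\ell$. Its length is $|x|=\ell$. The letter acts on
$h$ by inserting, in sorted position, the value
\[
\max_{i\le|x|}\,(h_i+x_i).
\]
This moves the front by an amount in $[0,M]$. Given letters $x^1,x^2,\dots$, let
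$h^{(n)}$ be the configuration obtained from $h$ by applying the first $n$ of them,
and let $D_n(h)=h^{(n)}_1-h_1$ be the displacement of the front.

To relate this to the graph, sort $W_0,\dots,W_n$ into a configuration $h$, padded
with $-\infty$. List the weights $(X_{j,n+1})_{0\le j\le n}$ in the same order, and
append independent weights of law $\nu$. The resulting sequence $(x_i)_{i\ge1}$ is
i.i.d.\ and independent of $W_0,\dots,W_n$, and $W_{n+1}=\max_i(h_i+x_i)$. If $\ell$
is the first index with $x_\ell=M$, then $h_i+x_i\le h_\ell+x_\ell$ for $i>\ell$, so
only the letter $(x_1,\dots,x_\ell)$ matters. Its law is
\begin{equation}\label{eq:kappa}
\kappa=\sum_{\ell\ge1}\sigma^{\otimes(\ell-1)}\otimes p\delta_M .
\end{equation}
Therefore, with $o=(0,-\infty,-\infty,\dots)$,
\begin{equation}\label{eq:mgs}
\E[F_n]=\int D_n(o)\,d\kappa^{\otimes n}.
\end{equation}

\begin{lemma}\label{lem:tri}
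If $|x^j|\le j$ for all $j\le k$, then $D_k(h)$ does not depend on $h$.
\end{lemma}

\begin{proof}
By translation we may assume $h_1=0$. We show by induction that the first $k+1$
entries of $h^{(k)}$ do not depend on $h$. This is clear for $k=0$. For $k\ge1$,
since $|x^k|\le k$, the value inserted at step $k$ is determined by $x^k$ and the
first $k$ entries of $h^{(k-1)}$, and it is at least $h^{(k-1)}_k+M$. So this value
and these $k$ entries make up the first $k+1$ entries of $h^{(k)}$.
\end{proof}

\section{Regularity of the time constant}\label{sec:reg}

\subsection{Analyticity}

\begin{proof}[Proof of Theorem~\ref{thm:ana}]
For $q\in\CC^N$ with $r:=\sum_i|q_i|<1$, set
\[
\sigma=\sum_iq_i\mu_i,\qquad p=1-\sum_iq_i,\qquad\theta=\frac{|p|}{1-r}.
\]
Formula \eqref{eq:kappa} now defines a complex measure $\kappa$ on letters. Its total
mass is $\sum_{\ell\ge1}(1-p)^{\ell-1}p=1$. Its variation $|\kappa|$ gives mass at
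most $|p|r^{\ell-1}$ to the letters of length $\ell$, so for $j\ge0$,
\begin{equation}\label{eq:var}
|\kappa|(|x|\le j)\le\theta(1-r^j),\qquad|\kappa|(|x|>j)\le\theta r^j .
\end{equation}
Define
\[
G_n(h)=\int D_n(h)\,d\kappa^{\otimes n},\qquad G_0=0.
\]
Splitting according to the lengths of the letters writes $G_n(h)$ as a series of
polynomials in $q$. Since $0\le D_n\le nM$, the series converges locally uniformly
on $\{r<1\}$, so $G_n(h)$ is holomorphic there.

\emph{The domain.} Set
\[
f_k=(\theta r)^k\prod_{j=1}^{k-1}(1-r^j),\qquad f=\sum_{k\ge1}f_k,\qquad
U=\{q\in\CC^N:\ r<1,\ \theta r<1,\ f<1\}.
\]
As $0\le f_k\le(\theta r)^k$, the function $f$ is continuous on
$\{r<1,\ \theta r<1\}$, and so $U$ is open. For $q\in S$ we have $\theta=1$, and the
sum telescopes to $f=1-\prod_{j\ge1}(1-r^j)<1$. Hence $S\subset U$.

\emph{The initial configuration has a bounded effect.} Fix $q\in U$ and let
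$\omega_n=\sup_{g,h}|G_n(g)-G_n(h)|$. Apply the same letters $x^1,\dots,x^n$ to two
configurations $g$ and $h$. For $k\le n$, let $A_k$ be the event that $k$ is the
first index with $|x^k|>k$. It depends only on the first $k$ letters, and
$|\kappa|^{\otimes k}(A_k)\le f_k$ by \eqref{eq:var}.

Outside $A_1\cup\dots\cup A_n$, Lemma~\ref{lem:tri} gives $D_n(g)=D_n(h)$. On $A_k$,
we integrate out the last $n-k$ letters. Since $\kappa$ has total mass $1$, we get
\[
G_n(g)-G_n(h)=\sum_{k=1}^n\int_{A_k}
\Big(D_k(g)-D_k(h)+G_{n-k}(g^{(k)})-G_{n-k}(h^{(k)})\Big)\,d\kappa^{\otimes k}.
\]
On $A_k$, Lemma~\ref{lem:tri} gives $D_{k-1}(g)=D_{k-1}(h)$, so
$|D_k(g)-D_k(h)|\le M$. Consequently
\[
\omega_n\le\sum_{k=1}^nf_k\,(M+\omega_{n-k}).
\]
As $\omega_0=0$, induction yields $M+\omega_n\le M/(1-f)$ for all $n$.

\emph{Conclusion.} Separating the first letter, and using again that $\kappa$ has
total mass $1$,
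\[
|G_{n+1}(o)-G_n(o)|
=\Big|\int\big(D_1(o)+G_n(o^{(1)})-G_n(o)\big)\,d\kappa\Big|
\le\theta(M+\omega_n)\le\frac{\theta M}{1-f}.
\]
The holomorphic functions $q\mapsto G_n(o)/n$ are thus locally uniformly bounded on
$U$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic
function on $U$. For $q\in S$, the limit is $C(\nu_q)$ by \eqref{eq:mgs} and
Proposition~\ref{prop:formula}.
\end{proof}

\begin{remark}
The domain $U$ is explicit and does not depend on $M$ or on the $\mu_i$. The sum $f$
is non-decreasing in $|p|$ and in $r$, and numerically $f\approx0.998$ at $r=0.298$,
$|p|=1.298$. So for $N=1$ the domain contains the disc $|q|\le0.298$, in agreement
with the radius obtained in \cite[Remark~3.3]{T}.
\end{remark}

\subsection{Continuity}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $M=M_\nu$. If $M\le0$, then $0\le C(\nu_k)\le\max(M_{\nu_k},0)\to0=C(\nu)$.

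Suppose $M>0$, and let $\eta=\frac12\nu((3M/4,\infty))>0$. For large $k$ we have
$0<M_{\nu_k}<9M/8$ and, by weak convergence, $\nu_k((3M/4,\infty))\ge\eta$. So for
$\nu$ and for each of these $\nu_k$, an edge is heavy with probability at least
$\eta$. For fixed $n$, the increment $F_n-F_{n-1}$ is a continuous real function of
finitely many weights, each in the compact space $[-\infty,9M/8]$. Its expectation
under $\nu_k$ therefore converges to its expectation under $\nu$. By
\eqref{eq:approx},
\[
\limsup_{k\to\infty}|C(\nu_k)-C(\nu)|\le2M\varepsilon_n(\eta).
\]
Now let $n\to\infty$.
\end{proof}

\subsection{Strict monotonicity}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The law $(\nu_1+\nu_2)/2$ lies between $\nu_1$ and $\nu_2$ and differs from $\nu_2$.
Replacing $\nu_1$ by it, we may assume $M_{\nu_1}=M_{\nu_2}=M>0$. Give the edges
i.i.d.\ pairs of weights $X_e\le Y_e$ with laws $\nu_1$ and $\nu_2$, and write $W^X$
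and $W^Y$ for the corresponding maxima. Heavy edges and skeleton points will refer
to $X$. They are then also heavy edges and skeleton points for $Y$.

Since $\Proba(X_e<Y_e)>0$, there is $\delta>0$ such that, with positive probability,
\[
Y_e\ge X_e+\delta\quad\text{and}\quad Y_e\ge-1/\delta .
\]
Call such an edge \emph{improved}. Choose an integer $k\ge1$ so large that
\begin{equation}\label{eq:k}
\tfrac43kM-1/\delta\ge(k+1)M+\delta .
\end{equation}
A \emph{block} is an interval $[a,b]$ of integers with $a\in(2k+1)\Z$ and
$b=a+2k+1$. Split its interior into $A=\{a+1,\dots,a+k\}$ and
$B=\{a+k+1,\dots,a+2k\}$. Call the block \emph{good} if
\begin{itemize}
\item every edge from $A$ to $B$ is improved,
\item every other edge with both ends in $[a,b]$ is heavy,
\item $L_a$ and $R_b$ occur.
\end{itemize}
These events involve disjoint sets of edges, so a block is good with some
probability $\alpha>0$. In a good block, all edges of the block leaving $a$ or
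entering $b$ are heavy. Hence $a$ and $b$ are skeleton points.

We claim that a good block satisfies $W^X_{a,b}\le W^Y_{a,b}-\delta$. Take a path
from $a$ to $b$. If it visits both $A$ and $B$, it uses an improved edge, so its
$X$-weight is at most $W^Y_{a,b}-\delta$. Otherwise it has at most $k+1$ edges, so
its $X$-weight is at most $(k+1)M$. By \eqref{eq:k}, this is again at most
$W^Y_{a,b}-\delta$, because the path $(a,a+1,\dots,b)$ consists of $2k$ heavy edges
and one improved edge. This proves the claim.

Let $N_n$ be the number of good blocks contained in $[0,n]$. Cutting at their
endpoints with Lemma~\ref{lem:cut}, and using $X\le Y$ on the remaining pieces, we
obtain $W^Y_n\ge W^X_n+\delta N_n$. By the ergodic theorem,
\[
C(\nu_2)\ge C(\nu_1)+\frac{\delta\alpha}{2k+1}.\qedhere
\]
\end{proof}

\section{The case of two positive atoms}\label{sec:two}

Theorem~\ref{thm:rat} is trivial for $m=M$, so let all weights lie in $\{m,M\}$ with
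$0<m<M$. Since $W_n\ge W_{n-1}+m$, the sequence $(W_n)$ is strictly increasing, and
its increments $\Delta_n=W_n-W_{n-1}$ lie in $[m,M]$. They take finitely many
values, even when $M/m$ is irrational.

\begin{lemma}\label{lem:finite}
For all $n\ge1$, $\Delta_n$ belongs to the finite set
$[m,M]\cap\big(m\Z\cup(M+m\Z)\big)$.
\end{lemma}

\begin{proof}
For each $n\ge1$, choose a \emph{parent} $i\in\{0,\dots,n-1\}$ with
$W_n=W_i+X_{i,n}$. Following parents gives a heaviest path from $0$ to $n$. Let
$u_n$ be the number of its edges of weight $M$, with $u_0=0$. Then
$W_n\in u_nM+m\Z$, so it suffices to prove that $u_n-u_{n-1}\in\{0,1\}$. By
induction, we may assume $u_0\le\dots\le u_{n-1}$. Let $i$ be the parent of $n$.

If $X_{i,n}=m$, then $W_i=W_n-m\ge W_{n-1}$, so $i=n-1$ and $u_n=u_{n-1}$.

If $X_{i,n}=M$, then $u_n=u_i+1\le u_{n-1}+1$. Suppose that $u_n<u_{n-1}$. The last
edge of weight $M$ on the chosen path to $n-1$ starts at a vertex $j$ with
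$u_j=u_{n-1}-1>u_i$. Then $j>i$, and $W_{n-1}\ge W_j+M>W_i+M=W_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Fix an integer $K\ge M/m$. For $n\ge K$,
\[
\Delta_{n+1}=\max_{0\le j\le K}\Big(X_{n-j,n+1}-\sum_{i=0}^{j-1}\Delta_{n-i}\Big),
\]
because the omitted terms $j>K$ are negative. So
$Z_n=(\Delta_n,\dots,\Delta_{n-K+1})$ is a Markov chain. As its state space $E$, take
the set of values of $Z_n$ over all $n\ge K$ and all choices of weights in
$\{m,M\}$. This set does not depend on $p$, and it is finite by
Lemma~\ref{lem:finite}. The entries of the transition matrix $P$ are polynomials in
$p$.

From every state, the chain can reach $(M,\dots,M)$ if $p>0$, and $(m,\dots,m)$ if
$p=0$. For each $p\in[0,1]$ there is thus a single recurrent class, and the solutions
of $vP=v$ are the multiples of the stationary law $\pi$. Let $J$ be the all-ones
matrix. If $v(I-P+J)=0$, summing the coordinates shows that $v$ has sum zero, hence
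$vP=v$, hence $v=0$. So $I-P+J$ is invertible, and
\[
\pi=(1,\dots,1)\,(I-P+J)^{-1}
\]
is rational in $p$ on $[0,1]$. By the ergodic theorem for finite Markov chains,
$C((1-p)\delta_m+p\delta_M)=\sum_{z\in E}\pi(z)z_1$, which is an explicit rational
function of $p$.
\end{proof}

\end{document}
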